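\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Open Question}

\newcommand\R{\mathbb{R}}
\newcommand\BM{\mathcal{BM}}
\newcommand\dbm{d_{BM}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Sharp ranges for exact Banach--Mazur distances of sums and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal hypotheses for several results of Grundbacher and Kobos on Banach--Mazur distances of direct sums and cones. Forming a cone preserves the distance to the simplex whenever this distance is at most $4$, and for every larger value it may fail to do so. For double cones and the cross-polytope, we show that the known threshold $3$ is optimal in the same sense. We prove that all normed planes satisfy $\dbm(X,Y)\leq\max\{\dbm(X,\ell_1^2),\dbm(Y,\ell_1^2)\}$, which answers a question of the same authors, and that the analogous inequality fails in every higher dimension. Consequently, the $2$-dimensional symmetric Banach--Mazur compactum embeds isometrically into the symmetric compactum of every higher dimension. We also extend the formula for the distance of $\ell_p$-sums to Euclidean space to all $1$-unconditional sums, and the formula for the distance between cones over symmetric planar bases from dimension $3$ to all dimensions.
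\end{abstract}

\section{Introduction and Results}

This paper determines how far the exact formulas for Banach--Mazur distances of direct sums and cones found by Grundbacher and Kobos \cite{gk} remain valid.

We first fix the notation. All normed spaces are real and finite-dimensional. The \emph{Banach--Mazur distance} $\dbm(X,Y)$ is the minimum of $\|T\|\,\|T^{-1}\|$ over isomorphisms $T\colon X\to Y$. For convex bodies $K,L$ of equal dimension, $\dbm(K,L)$ is the least $d\geq1$ such that an affine image of $L$ contains $K$ and lies in a translate of $dK$. The two notions agree for unit balls. We write $\BM^n$ for the compactum of affine classes of $n$-dimensional convex bodies and $\BM^n_s$ for its centrally symmetric part, which we identify with the isometry classes of normed spaces. The survey \cite{ls} gives a recent account of the subject.

Superscripts enumerate vectors and subscripts denote coordinates. The canonical basis vectors are $e^1,e^2,\ldots$, and $t^\pm=\max\{\pm t,0\}$ for real $t$. An $n$-dimensional simplex is denoted by $\Delta^n$. For an $n$-dimensional convex body $B$, the \emph{$m$-fold cone} $\cone^m(B)$ is any $(n+m)$-dimensional convex hull of $B$ and $m$ further points, its \emph{apexes}. It is unique up to affine equivalence. Its symmetric counterpart is the unit ball of $X\oplus_1\ell_1^m$, an $m$-fold \emph{double cone} over the unit ball of $X$. Neither operation increases distances:
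\begin{equation}\label{eq:upper}
\begin{split}
\dbm(X\oplus_1\ell_1^m,Y\oplus_1\ell_1^m)&\leq\dbm(X,Y),\\
\dbm(\cone^m(B_1),\cone^m(B_2))&\leq\dbm(B_1,B_2).
\end{split}
\end{equation}
Indeed, one places the bases so that $0\in B_1\subseteq B_2\subseteq dB_1$ and uses the same apexes for both. Our main concern is when equality holds in \eqref{eq:upper}.

We start with the distance to Euclidean space. Generalizing a computation of Tomczak-Jaegermann \cite{tj}, it is shown in \cite[Theorem~1.1]{gk} that $X_1\oplus_p\ldots\oplus_pX_k$ is at distance $\|(d_1,\ldots,d_k)\|_r$ from Euclidean space, where $d_i$ is the corresponding distance of $X_i$ and $r=2p/|p-2|$. There is a formula for every outer norm. Let $E=(\R^k,\|\cdot\|_E)$ be \emph{$1$-unconditional}, that is, invariant under sign changes of the coordinates. The \emph{$E$-sum} of $X_1,\ldots,X_k$ is their direct sum with the norm $\|(\|x^1\|_{X_1},\ldots,\|x^k\|_{X_k})\|_E$. For $w\in(0,\infty)^k$, let $\lambda(w)$ and $\Lambda(w)$ be the minimum and maximum of $\|(w_1t_1,\ldots,w_kt_k)\|_2$ subject to $\|t\|_E=1$.

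\begin{theorem}\label{thm:euclid}
Let $X$ be the $E$-sum of nonzero normed spaces $X_1,\ldots,X_k$ and let $d_i=\dbm(X_i,\ell_2^{\dim X_i})$. Then
\[
\dbm(X,\ell_2^{\dim X})=\min_{w\in(0,\infty)^k}\frac{\Lambda(d_1w_1,\ldots,d_kw_k)}{\lambda(w)}.
\]
In particular, if $d_1=\ldots=d_k$, then this distance equals $d_1\,\dbm(E,\ell_2^k)$.
\end{theorem}

The short proof in Section~\ref{sec:euclid} replaces the contact point decompositions of \cite{gk} by the standard device of averaging over isometries.

Section~\ref{sec:fixed} deals with the distance to the cross-polytope and to the simplex. By \cite[Theorem~1.2]{gk}, the equality $\dbm(X\oplus_1\ell_1^m,\ell_1^{n+m})=\dbm(X,\ell_1^n)$ holds whenever the right-hand side is at most $3$. We show that it can fail at every larger value.

\begin{theorem}\label{thm:l1}
For all $c>3$ and $\varepsilon>0$ there are integers $n,m\geq1$ and an $n$-dimensional normed space $X$ with
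\[
\dbm(X,\ell_1^n)=c\quad\text{and}\quad\dbm(X\oplus_1\ell_1^m,\ell_1^{n+m})\leq1+\tfrac23c+\varepsilon.
\]
Moreover, for every $c>3$ there is a normed space $Y$, of some dimension $k$, such that $\dbm(Y\oplus_1\R,\ell_1^{k+1})<\dbm(Y,\ell_1^k)=c$.
\end{theorem}

Passing to dual spaces gives the same statement for $\ell_\infty$. For single cones, \cite[Theorem~1.4]{gk} shows that the distance to the simplex is preserved when it is at most $2$. Here the optimal threshold is twice as large.

\begin{theorem}\label{thm:simplex}
\leavevmode
\begin{enumerate}[(i)]
\item If $B$ is an $n$-dimensional convex body with $\dbm(B,\Delta^n)\leq4$, then for every $m\geq1$,
\[
\dbm(\cone^m(B),\Delta^{n+m})=\dbm(B,\Delta^n).
\]
\item For every $c>4$ there is a convex body $B$, of some dimension $n$, such that $\dbm(\cone^1(B),\Delta^{n+1})<\dbm(B,\Delta^n)=c$.
\end{enumerate}
\end{theorem}

By John's theorem, part (i) applies to every planar convex body. The threshold $2$ excludes, for instance, the regular pentagon, whose distance to the triangle is $1+\sqrt5/2$ (see \cite{ls}).

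In Section~\ref{sec:between} we compare two cones with each other. Equality in \eqref{eq:upper} for single cones over symmetric planar bases is proved in \cite[Theorem~1.5]{gk} when $m=1$. The next result allows any $m$, bases of higher dimension, and one non-symmetric base.

\begin{theorem}\label{thm:cones}
Let $B_1,B_2$ be convex bodies of dimension $n\geq2$, at least one of them centrally symmetric, with $\dbm(B_1,B_2)\leq\frac32$. Then for every $m\geq1$,
\[
\dbm(\cone^m(B_1),\cone^m(B_2))=\dbm(B_1,B_2).
\]
In particular, this holds for all centrally symmetric planar $B_1,B_2$.
\end{theorem}

The last sentence uses Stromquist's theorem \cite{stromquist} that $\BM^2_s$ has diameter $\frac32$. For double cones over planar bases, equality in \eqref{eq:upper} is obtained in \cite[Theorem~1.7]{gk} under the hypothesis \eqref{eq:planar} below, and \cite[Open Question~4.2]{gk} asks whether this hypothesis is always satisfied. The answer is yes, and the phenomenon is special to the plane.

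\begin{theorem}\label{thm:planar}
All $2$-dimensional normed spaces $X,Y$ satisfy
\begin{equation}\label{eq:planar}
\dbm(X,Y)\leq\max\{\dbm(X,\ell_1^2),\dbm(Y,\ell_1^2)\}.
\end{equation}
For every $n\geq3$, the analogous inequality with $\ell_1^n$ fails for some $n$-dimensional spaces $X,Y$.
\end{theorem}

The proof of \eqref{eq:planar} is topological: the graph of the required isomorphism is a common zero of two sections of a vector bundle over a Grassmannian. As anticipated in \cite[Remark~4.3]{gk}, the inequality reduces Stromquist's bound on the diameter to the earlier bound $\dbm(X,\ell_1^2)\leq\frac32$ of Asplund \cite{asplund}. It also upgrades the local embedding of \cite[Corollary~1.8]{gk} to a global one, confirming a conjecture from the introduction of that paper.

\begin{corollary}\label{cor:embedding}
For every $m\geq1$, the mapping $X\mapsto X\oplus_1\ell_1^m$ is an isometric embedding of $\BM^2_s$ into $\BM^{2+m}_s$. If $m\geq n\geq3$, then the same mapping is not isometric on $\BM^n_s$.
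\end{corollary}

\section{The Distance of Unconditional Sums to the Euclidean Space}\label{sec:euclid}

This section contains the proof of Theorem~\ref{thm:euclid}. We abbreviate $(d_1w_1,\ldots,d_kw_k)$ to $dw$.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Choose Euclidean norms $|\cdot|_i$ on $X_i$ with $\|\cdot\|_{X_i}\leq|\cdot|_i\leq d_i\|\cdot\|_{X_i}$. For any $w\in(0,\infty)^k$, the Euclidean norm $|x|=(\sum_iw_i^2|x^i|_i^2)^{1/2}$ satisfies $\lambda(w)\|x\|_X\leq|x|\leq\Lambda(dw)\|x\|_X$. This gives the upper bound.

Conversely, let $D=\dbm(X,\ell_2^{\dim X})$ and let $|\cdot|$ be a Euclidean norm with $\|x\|_X\leq|x|\leq D\|x\|_X$. The maps $x\mapsto(\pm x^1,\ldots,\pm x^k)$ are isometries of $X$. Averaging $|\cdot|^2$ over them preserves both inequalities and makes the summands orthogonal. Let $y^i$ minimize and $z^i$ maximize $|\cdot|$ on the unit sphere of $X_i$, and put $w_i=|y^i|$. Then $|z^i|\geq d_iw_i$ by the definition of $d_i$. If $\|t\|_E=1$, then $(t_iy^i)_i$ and $(t_iz^i)_i$ are unit vectors of $X$. The first yields $\lambda(w)\geq1$ and the second yields $\Lambda(dw)\leq D$. This proves the formula. The last assertion follows by comparing it with the case $X_1=\ldots=X_k=\R$.
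\end{proof}

For $E=\ell_p^k$ with $p\geq2$, H\"older's inequality gives $\lambda(w)=\min_iw_i$ and $\Lambda(dw)=\|dw\|_r$. The minimum is then attained at $w=(1,\ldots,1)$, and we recover \cite[Theorem~1.1]{gk}. The case $p<2$ follows by duality.

\section{Sharp Thresholds for the Cross-Polytope and the Simplex}\label{sec:fixed}

Here we prove Theorems~\ref{thm:l1} and~\ref{thm:simplex}. Both counterexamples are placed inside a hyperplane section of a cross-polytope or simplex, which provides a good position for the cone. The lower bounds for the bases come from counting vertices.

For an integer $M\geq2$, let $\one=(1,\ldots,1)\in\R^M$, $u=\one/M$, and $H=\one^\perp$. For $v,\phi\in\R^M$ we put
\[
q(v)=\min_{\lambda\in\R}\|v-\lambda\one\|_1,\qquad\osc(\phi)=\max_i\phi_i-\min_i\phi_i.
\]
The first lemma says that a symmetric polytope containing the section of the cross-polytope by $H$ needs more than $\dim H$ pairs of fairly long vertices, unless one of them has $q\geq\frac32-o(1)$. The search for this obstruction was guided by Cambern's theorem \cite{cambern} that the sequence spaces $c$ and $c_0$ are at distance $3$, although that result is not used.

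\begin{lemma}\label{lem:count}
Let $0<\alpha<\frac32$ and let $M$ be sufficiently large in terms of $\alpha$. Suppose that $v^1,\ldots,v^n\in H$ satisfy $q(v^k)\leq\alpha$ for all $k$ and
\begin{equation}\label{eq:norming}
\max_k|\langle\phi,v^k\rangle|\geq\tfrac12\osc(\phi)\quad\text{for all }\phi\in\R^M.
\end{equation}
Then $\#\{k:q(v^k)>\alpha/3\}+\#\{k:q(v^k)>2\alpha/3\}\geq2M-1$.
\end{lemma}

\begin{proof}
Write $v^k=w^k+\lambda_k\one$ with $\|w^k\|_1=q(v^k)$. Since $v^k\in H$, we have $|\lambda_k|\leq\alpha/M$. Call $k$ \emph{long} if $q(v^k)>2\alpha/3$, and say that $k$ \emph{separates} a pair $\{i,j\}$ if $|w^k_i-w^k_j|\geq1$. By \eqref{eq:norming} for $\phi=e^i-e^j$, every pair is separated by some $k$, and such a $k$ is long.

As $\|w^k\|_1<2$, the pairs separated by a fixed $k$ include neither two disjoint pairs nor a triangle. Hence they have a common element. Selecting one such element for each long $k$, we meet every pair, so there are at least $M-1$ long indices. If the assertion fails, there are therefore exactly $M-1$ long indices, and $q(v^k)\leq\alpha/3$ for all others. Assume that this is the case.

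Let $F$ be the set of those $i$ for which $|w^k_i|\leq2\alpha/3$ for all $k$. For $i\notin F$ choose $k(i)$ with $|w^{k(i)}_i|>2\alpha/3$. These indices are long and distinct, and $\sum_{j\in F}|w^{k(i)}_j|\leq\alpha/3$. Thus $F\neq\emptyset$, and exactly $|F|-1$ long indices are not of the form $k(i)$. We call them \emph{free}.

Put $\delta=1-2\alpha/3>0$. If $k$ separates $i,j\in F$, then $|w^k_i|,|w^k_j|\geq\delta$. Each long index thus separates at most $(\alpha/\delta)^2$ pairs in $F$, which gives $\binom{|F|}2\leq M(\alpha/\delta)^2$. For large $M$ it follows that $|F|<M$ and $\alpha/3+\alpha|F|/M<\frac12$.

Choose $\phi$ supported on $F$, with $\|\phi\|_\infty=1$, and orthogonal to $v^k$ for the $|F|-1$ free indices. Then $\osc(\phi)\geq1$, since $\phi$ has a zero coordinate. Every other index satisfies
\[
|\langle\phi,v^k\rangle|\leq\sum_{j\in F}|w^k_j|+|F|\,|\lambda_k|\leq\frac\alpha3+\frac{\alpha|F|}M<\frac12.
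\]
This contradicts \eqref{eq:norming}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l1}]
Let $\kappa=\frac23c+\varepsilon>2$. Choose $\rho\in(0,1)$ such that $\alpha:=c/(\rho\kappa)<\frac32$, and fix $M$ as in Lemma~\ref{lem:count}. Let $m$ be large and $n=m(M-1)$. We write elements of $H^m$ as $x=(x^1,\ldots,x^m)$ and call $x^b$ the $b$-th \emph{block}. For $\theta\in[0,\kappa]$, let $X_\theta$ be $H^m$ with the norm
\[
\|x\|_{X_\theta}=\max\Big\{\sum_{b=1}^m\|x^b\|_1,\ \theta\max_{|A|=3}\sum_{b\in A}q(x^b)\Big\},
\]
where $A$ ranges over subsets of $\{1,\ldots,m\}$.

The isomorphism $X_\theta\oplus_1\ell_1^m\to\ell_1^{mM}$ given by $(x,t)\mapsto(x^b+t_bu)_b$ has norm at most $1$. The preimage of a basis vector is a pair $(x,e^b)$ in which $x$ has the single nonzero block $e^i-u$. Since $\|e^i-u\|_1\leq2$ and $q(e^i-u)\leq1$, we obtain
\begin{equation}\label{eq:l1upper}
\dbm(X_\theta\oplus_1\ell_1^m,\ell_1^{n+m})\leq\kappa+1\quad\text{for all }\theta\in[0,\kappa].
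\end{equation}

We claim that $\dbm(X_\kappa,\ell_1^n)>c$ for large $m$. Otherwise there are vectors $y^1,\ldots,y^n\in X_\kappa$ of norm at most $c$ such that $\conv\{\pm y^k\}$ contains the unit ball. Let $y^{k,b}$ be the $b$-th block of $y^k$. Call $b$ \emph{good} if the vectors $y^{1,b}/\rho,\ldots,y^{n,b}/\rho$ satisfy \eqref{eq:norming}, and \emph{bad} otherwise. We first show that few indices are bad. Put
\[
L=\lceil3\kappa\rceil,\qquad\tau=\frac{1-\rho}L,\qquad K_b=\{k:\|y^{k,b}\|_1>\tau\}.
\]
Each $k$ belongs to at most $c/\tau$ of the sets $K_b$.

Suppose that $A$ consists of $L$ bad indices with pairwise disjoint sets $K_b$. For $b\in A$ choose $\phi^b$ violating \eqref{eq:norming}. After scaling it and adding a multiple of $\one$, its largest coordinate is $\phi^b_{i_b}=1$, its smallest is $\phi^b_{j_b}=-1$, and $|\langle\phi^b,y^{k,b}\rangle|<\rho$ for all $k$. By disjointness, the functional $\Phi(x)=\sum_{b\in A}\langle\phi^b,x^b\rangle$ satisfies $|\Phi(y^k)|<\rho+L\tau=1$ for all $k$. However, let $x$ have the blocks $(e^{i_b}-e^{j_b})/(2L)$ for $b\in A$ and zero blocks elsewhere. Then $\|x\|_{X_\kappa}\leq\max\{1,3\kappa/L\}=1$ and $\Phi(x)=1$, contrary to $x\in\conv\{\pm y^k\}$. So no such $A$ exists.

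Since $\sum_b|K_b|\leq mMc/\tau$, at most $\sqrt m\,Mc/\tau$ indices have $|K_b|>\sqrt m$. Among the remaining bad indices take a maximal family with pairwise disjoint $K_b$. It has fewer than $L$ members, and the union of their sets has at most $L\sqrt m$ elements. By maximality, the set $K_b$ of each other remaining bad index meets this union, so there are at most $L\sqrt m\,c/\tau$ of them. In total, $O(\sqrt m)$ indices are bad, with a constant independent of $m$.

For fixed $k$, any three of the numbers $q(y^{k,b}/\rho)$, $b=1,\ldots,m$, have sum at most $\alpha$. Hence
\[
\#\{b:q(y^{k,b}/\rho)>\alpha/3\}+\#\{b:q(y^{k,b}/\rho)>2\alpha/3\}\leq2.
\]
Summing over $k$ and applying Lemma~\ref{lem:count} to every good $b$ yields
\[
(2M-1)(m-O(\sqrt m))\leq2n=(2M-2)m.
\]
This is false for large $m$, which proves the claim.

Deleting the last coordinate of every block shows that $\dbm(X_0,\ell_1^n)\leq2$. By continuity, some $X=X_\theta$ has $\dbm(X,\ell_1^n)=c$, and \eqref{eq:l1upper} gives the first assertion. For small $\varepsilon$ we have $\kappa+1<c$. The sequence $\dbm(X\oplus_1\ell_1^j,\ell_1^{n+j})$, $j\geq0$, is non-increasing by \eqref{eq:upper}. Taking $Y=X\oplus_1\ell_1^j$ for the last $j$ at which it equals $c$ gives the second assertion.
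\end{proof}

We turn to single cones. As in \cite{gk}, we project an optimal position onto the base in such a way that one vertex of the outer body becomes redundant. Homogeneous coordinates make it easier to find a better projection. Let $\sigma(x)$ be the sum of the coordinates of $x\in\R^N$. For a convex set $A$ in the hyperplane $\{\sigma=1\}$, let $\widehat A=\{\lambda x:\lambda\geq0,\ x\in A\}$.

\begin{lemma}\label{lem:homogeneous}
Let $C\subseteq K$ be $(N-1)$-dimensional convex bodies in $\{\sigma=1\}\subseteq\R^N$, where $C$ is a cone with base $B$ and apex $a$, and $K$ lies in a translate of $dC$. Let $t$ be the linear functional that vanishes on $B$ and has $t(a)=1$.
\begin{enumerate}[(i)]
\item There are $s\geq0$ and $\beta\in\widehat B$ such that $d=1+s+\sigma(\beta)$ and
\begin{equation}\label{eq:homogeneous}
t(x)\geq-s\quad\text{and}\quad x-t(x)a+\beta\in\widehat B\qquad\text{for all }x\in K.
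\end{equation}
\item For $w\in B$, the projection $P_w(x)=x+t(x)(w-a)$ maps $K$ onto a convex body that contains $B$ and lies in a translate of $dB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K+\gamma\subseteq dC$. Then $C+\gamma\subseteq C+(d-1)C$, and comparing support functions gives $\gamma\in(d-1)C$. Thus $\gamma=sa+\beta$ with $s\geq0$, $\beta\in\widehat B$, and $s+\sigma(\beta)=d-1$. For $x\in K$, the vector
\[
x+\gamma=(t(x)+s)a+(x-t(x)a+\beta)
\]
lies in $\widehat C$, and its second summand lies in $\ker t$. This is equivalent to \eqref{eq:homogeneous}. Part (ii) follows from $P_w(C)=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}(i)]
Let $C$ be a cone over $B$ with apex $a$. By \eqref{eq:upper} and induction on $m$, it is enough to show that $d:=\dbm(C,\Delta^{n+1})<4$ implies $\dbm(B,\Delta^n)\leq d$. Put $N=n+2$ and apply Lemma~\ref{lem:homogeneous} to an optimal position in which $K=\conv\{e^1,\ldots,e^N\}$. All vectors of $\widehat B$ then have non-negative coordinates. We may assume that $\lambda:=t(e^1)$ is the maximum of $t$ on $K$, so $\lambda\geq1$.

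We shall find $w\in B$ with
\begin{equation}\label{eq:dominate}
w_i\geq a_i\quad\text{for all }i\geq2.
\end{equation}
This suffices. Indeed, $P_w(a-w)=0$ means that
\[
(a_1-w_1)P_w(e^1)=\sum_{i\geq2}(w_i-a_i)P_w(e^i),
\]
and $a_1-w_1=\sum_{i\geq2}(w_i-a_i)>0$ because $a\neq w$. So $P_w(K)$ is the convex hull of $n+1$ points. It is therefore an $n$-dimensional simplex, and Lemma~\ref{lem:homogeneous}(ii) applies.

If $a=e^1$, any $w\in B$ satisfies \eqref{eq:dominate}. Otherwise write $a=(1-\theta)e^1+\theta a'$ with $\theta\in(0,1]$, $a'\in K$, and $a'_1=0$. For $\tau=t(a')\leq\lambda$ we have
\begin{equation}\label{eq:theta}
1=\lambda-\theta(\lambda-\tau).
\end{equation}
Taking $x=e^1$ in \eqref{eq:homogeneous} gives $\beta_i\geq\lambda\theta a'_i$ for $i\geq2$. Taking $x=a'$ gives $z:=a'-\tau a+\beta\in\widehat B$. By \eqref{eq:theta},
\[
z_i\geq(1-\tau\theta+\lambda\theta)a'_i=\lambda a'_i\quad\text{for }i\geq2.
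\]
Hence $z-\lambda a'$ has non-negative coordinates. Let $\omega\geq0$ be their sum. As $t\geq-s$ on $K$, we get $-\lambda\tau=t(z-\lambda a')\geq-s\omega$. Moreover, $\lambda+\omega=\sigma(z)=1-\tau+\sigma(\beta)$. Thus
\begin{equation}\label{eq:somega}
s\omega\geq\lambda\tau\quad\text{and}\quad d=\lambda+\tau+\omega+s.
\end{equation}

The point $w=z/(\lambda+\omega)\in B$ satisfies \eqref{eq:dominate} if $\theta\leq\lambda/(\lambda+\omega)$. Suppose that $\theta>\lambda/(\lambda+\omega)$. Then $\omega>0$, and \eqref{eq:theta} yields $1\leq\lambda(\omega+\tau)/(\lambda+\omega)$. Together with \eqref{eq:somega}, this gives
\[
d\geq\lambda+\tau+\omega+\frac{\lambda\tau}\omega=\frac{(\lambda+\omega)(\omega+\tau)}\omega\geq\frac{(\lambda+\omega)^2}{\lambda\omega}\geq4,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}(ii)]
Since $\kappa^2/(\kappa-1)<\kappa+2$ for $\kappa>2$, any $\kappa$ slightly larger than $c-2$ satisfies
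\[
\frac{\kappa^2}{\kappa-1}<c<\kappa+2.
\]
Let $L$ be a large integer, $M=L^2$, and $S=\conv\{e^1,\ldots,e^M\}\subseteq\R^M$. Let $\mathcal U\subseteq S$ consist of the vectors with $L$ coordinates equal to $1/L$. Their average is $u=\one/M$. Define $B_0\subseteq S\times S$ as the convex hull of the points
\begin{equation}\label{eq:generators}
(e^i,\nu)\quad\text{and}\quad\Big(\mu,\tfrac1\kappa e^i+(1-\tfrac1\kappa)\nu\Big),\qquad 1\leq i\leq M,\quad\mu,\nu\in\mathcal U.
\end{equation}
By averaging, $B_0$ also contains these points with $\mu=\nu=u$. In particular, it has dimension $n=2M-2$.

\textbf{Step 1.} \emph{If $B$ is a convex body with $B_0\subseteq B\subseteq S\times S$, then $\dbm(\cone^1(B),\Delta^{n+1})<c$.}

The map $A(x,y)=(\frac1\kappa x,(1-\frac1\kappa)y)$ sends $S\times S$ into the simplex $K$ spanned by the canonical basis of $\R^{2M}$. The point $a=(u,0)\in K$ lies outside the affine hull of $A(S\times S)$, so $C=\conv(A(B)\cup\{a\})\subseteq K$ is a cone over a copy of $B$. For $\gamma=(\frac\kappa{\kappa-1}u,(\kappa-1)u)$ we have
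\[
(e^i,0)+\gamma=\kappa A(e^i,u)+\tfrac\kappa{\kappa-1}a,\qquad
(0,e^i)+\gamma=\tfrac{\kappa^2}{\kappa-1}A\big(u,\tfrac1\kappa e^i+(1-\tfrac1\kappa)u\big).
\]
Thus $K+\gamma\subseteq\frac{\kappa^2}{\kappa-1}C$, as required.

\textbf{Step 2.} \emph{If $L$ is large, then $D:=\dbm(B_0,\Delta^n)>c$.}

Take a simplex in $DB_0$ with vertices $(x^k,y^k)$, $k=1,\ldots,2M-1$, that contains a translate $B_0+v$. Put $D'=D(1+2\kappa/L)$. Inspecting \eqref{eq:generators}, we see that for fixed $k$,
\begin{equation}\label{eq:two}
\text{the $2M$ numbers $x^k_i$, $\kappa y^k_i$ are non-negative, and any two sum to at most $D'$.}
\end{equation}
Barycentric coordinates give affine functions $f_k\geq0$ on $B_0$ such that, throughout its affine hull, $\sum_kf_k=1$ and $\sum_kf_k(x,y)(x^k,y^k)=(x,y)+v$. Write
\[
f_k(x,y)=c_k+g_k(x)+h_k(y),
\]
where the linear functionals $g_k,h_k$ are normalized by $\min_{\mathcal U}g_k=\min_{\mathcal U}h_k=0$. Evaluating $f_k$ at \eqref{eq:generators} with minimizing $\mu,\nu$ gives
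\begin{equation}\label{eq:negative}
g_k(e^i)\geq-c_k\quad\text{and}\quad h_k(e^i)\geq-\kappa c_k\qquad\text{for all }i.
\end{equation}
Averaging the first inequality over the support of a minimizer of $g_k$ shows $c_k\geq0$. The sums $\gamma_0=\sum_kc_k$, $\gamma_1=\sum_kg_k$, and $\gamma_2=\sum_kh_k$ are constant on $S$ and non-negative, and they add up to $1$. Finally, for all $i$ and all $z\in S$ with $z_i=0$,
\begin{equation}\label{eq:reproduce}
1=\sum_k\big(g_k(e^i)-g_k(z)\big)x^k_i=\sum_k\big(h_k(e^i)-h_k(z)\big)y^k_i.
\end{equation}

We use \eqref{eq:reproduce} twice. First take $z\in\mathcal U$. Then $g_k(z)\geq0$, so
\[
1\leq D'\sum_kg_k(e^i)^+=D'\Big(\gamma_1+\sum_kg_k(e^i)^-\Big).
\]
Since $g_k\geq0$ on $\mathcal U$, fewer than $L$ of the values $g_k(e^i)$ are negative. By \eqref{eq:negative}, $\sum_{i,k}g_k(e^i)^-\leq L\gamma_0\leq L$, so $\sum_kg_k(e^i)^-\leq1/L$ for some $i$. This gives $1\leq D'(\gamma_1+1/L)$. The same argument for $h_k$ gives $\kappa\leq D'(\gamma_2+\kappa/L)$. With $\eta=1/D'-1/L$, we thus have $\gamma_1\geq\eta$ and $\gamma_2\geq\kappa\eta$, whence
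\[
\gamma_0+\gamma_1=1-\gamma_2\leq1-\kappa\eta,\qquad
\gamma_0+\frac{\gamma_2}\kappa=1-\gamma_1-\Big(1-\frac1\kappa\Big)\gamma_2\leq1-\kappa\eta.
\]
Next take $z=e^j$ with $j\neq i$. By \eqref{eq:negative} and \eqref{eq:reproduce}, every $i$ satisfies
\begin{align*}
1&\leq\sum_k\big(g_k(e^i)+c_k\big)x^k_i\leq(\gamma_0+\gamma_1)\max_kx^k_i,\\
1&\leq\sum_k\big(h_k(e^i)+\kappa c_k\big)y^k_i\leq\Big(\gamma_0+\frac{\gamma_2}\kappa\Big)\max_k\kappa y^k_i.
\end{align*}
Hence $1-\kappa\eta>0$, and each of these $2M$ maxima is at least $1/(1-\kappa\eta)$. There are only $2M-1$ vertices, so two of the maxima are attained at the same one. Now \eqref{eq:two} gives $2\leq D'(1-\kappa\eta)$, that is,
\[
\kappa+2\leq D'(1+\kappa/L)\leq D(1+2\kappa/L)^2.
\]
This completes Step 2.

The body $S\times S$ is affinely equivalent to the set of pairs of non-negative vectors $x,y\in\R^{M-1}$ with $\sigma(x)\leq1$ and $\sigma(y)\leq1$. Comparing it with the simplex given by $\sigma(x)+\sigma(y)\leq1$ shows that $\dbm(S\times S,\Delta^n)\leq2$. By Step 2 and continuity, $B=(1-\theta)B_0+\theta(S\times S)$ has distance exactly $c$ to $\Delta^n$ for some $\theta\in[0,1]$. Step 1 finishes the proof.
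\end{proof}

\section{The Distance Between Two (Double) Cones}\label{sec:between}

This section proves Theorems~\ref{thm:cones} and~\ref{thm:planar} and Corollary~\ref{cor:embedding}. For single cones, Lemma~\ref{lem:homogeneous} replaces the planar case analysis of \cite{gk}. The final absorption step below is the argument of \cite[Lemma~3.1]{gk}.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
We may assume that $B_2$ is symmetric. By \eqref{eq:upper} and induction, it suffices to show that $d:=\dbm(\cone^m(B_1),\cone^m(B_2))<\frac32$ implies
\[
\dbm(\cone^{m-1}(B_1),\cone^{m-1}(B_2))\leq d,
\]
where $\cone^0(B_i)=B_i$. Apply Lemma~\ref{lem:homogeneous} to an optimal position of $C=\cone^m(B_1)$, viewed as a cone over $B=\cone^{m-1}(B_1)$, and $K=\conv(B_2\cup\{v^1,\ldots,v^m\})$.

We claim that $t<1$ on $B_2$. Otherwise, since $t\geq-s$ on $B_2$, its centre $o$ satisfies $t(o)\geq(1-s)/2$. As $n\geq2$, there is a vector $h$ with $t(h)=0$ such that $o\pm h$ lie on the relative boundary of $B_2$. Put $z=o-t(o)a+\beta$. By \eqref{eq:homogeneous}, $z\pm h\in\widehat B\subseteq\widehat K$. Decompose $z=z'+z''$ according to
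\[
\R^N=\lin(B_2)\oplus\lin\{v^1,\ldots,v^m\}.
\]
Since $h\in\lin(B_2)$ and $\sigma(h)=0$, we obtain $\sigma(z'')\geq0$ and $z'\pm h\in\sigma(z')B_2$. Subtracting gives $2h\in\sigma(z')(B_2-B_2)=2\sigma(z')(B_2-o)$, so $\sigma(z')\geq1$. Therefore $1\leq\sigma(z)=1-t(o)+\sigma(\beta)$, and
\[
d=1+s+\sigma(\beta)\geq1+s+\frac{1-s}2\geq\frac32.
\]
This contradiction proves the claim.

Because $a\in K$ and $t(a)=1$, some apex of $K$, say $v=v^m$, has $t(v)\geq1>\sigma(\beta)$. Choose $w\in B$ with $\beta=\sigma(\beta)w$ and put $P=P_w$. Then
\[
P(v)=\big(v-t(v)a+\beta\big)+\big(t(v)-\sigma(\beta)\big)w\in\widehat B,
\]
and $\sigma(P(v))=1$, so $P(v)\in B\subseteq K$. Let $K'=\conv(B_2\cup\{v^1,\ldots,v^{m-1}\})$ and write $P(v)=\theta v+(1-\theta)v'$ with $v'\in K'$ and $\theta\in[0,1]$. We have $\theta<1$ since $t(P(v))=0\neq t(v)$. Applying $P$ gives $P(v)=P(v')$, and hence $P(K)=P(K')$. This set contains $B$, so it has the same dimension as $K'$ and is affinely equivalent to it. Lemma~\ref{lem:homogeneous}(ii) now gives $\dbm(B,K')\leq d$.
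\end{proof}

For Theorem~\ref{thm:planar} we need a special case of the topological fact behind the centre transversal theorem of Dol'nikov \cite{dolnikov} and of \v{Z}ivaljevi\'c and Vre\'cica \cite{zv}.

\begin{theorem}\label{thm:sections}
Let $G$ be the Grassmannian of $2$-dimensional linear subspaces of $\R^4$. If $u^1,u^2\colon G\to\R^4$ are continuous and $u^j(V)\in V$ for all $V\in G$ and $j=1,2$, then $u^1(V)=u^2(V)=0$ for some $V\in G$.
\end{theorem}

The reason is that $(u^1,u^2)$ is a section of a bundle of rank $4$ over a closed $4$-manifold. The section formed by the orthogonal projections of $e^1$ and $e^2$ onto $V$ has a single zero, which is transversal, so the top Stiefel--Whitney class of the bundle is nonzero. We use Theorem~\ref{thm:sections} through the following consequence.

\begin{lemma}\label{lem:signs}
Let $a_1,a_2,b_1,b_2\colon\R^4\to\R$ be concave and positively homogeneous. Then there is $V\in G$ such that $a_j(z)b_j(z)\geq0$ for all $z\in V$ and $j=1,2$.
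\end{lemma}

\begin{proof}
The function $w_j=a_j^+b_j^--a_j^-b_j^+$ is continuous and vanishes exactly where $a_jb_j\geq0$. Define
\[
u^j(V)=\int_{S_V}w_j(z)\,z\,dz\in V,
\]
where $S_V$ is the Euclidean unit circle of $V$ with its arc length measure. Let $V$ be a common zero of $u^1$ and $u^2$, and fix $j$. By concavity and homogeneity, the sets
\[
I=\{z\in S_V:a_j(z)>0\},\qquad J=\{z\in S_V:b_j(z)>0\}
\]
are open arcs of length at most $\pi$, possibly empty. On $S_V$, the function $w_j$ can be positive only on $I\setminus J$ and negative only on $J\setminus I$.

There is a nonzero linear functional $f$ on $V$ with $f\geq0$ on $I\setminus J$ and $f\leq0$ on $J\setminus I$. If one arc contains the other, this holds because the larger one lies in a half-plane. If the arcs are disjoint, a line through $0$ separates them. In the remaining case, take $z\in I\cap J$. Neither arc contains $-z$, so both are intervals around $z$ in $S_V\setminus\{-z\}$. As neither contains the other, $I\setminus J$ and $J\setminus I$ lie on opposite sides of the line $\R z$.

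Thus $fw_j\geq0$ on $S_V$, while $\int_{S_V}fw_j\,dz=f(u^j(V))=0$. Since $f$ has only two zeros on $S_V$, the continuous function $w_j$ vanishes on $S_V$, and hence on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $d$ be the right-hand side of \eqref{eq:planar}. Since $\ell_1^2$ is isometric to $\ell_\infty^2$, we may assume that for all $x,y\in\R^2$,
\[
\|x\|_\infty\leq\|x\|_X\leq d\|x\|_\infty\quad\text{and}\quad\|y\|_Y\leq\|y\|_\infty\leq d\|y\|_Y.
\]
Let $V\subseteq\R^2\times\R^2$ be the plane given by Lemma~\ref{lem:signs} for
\[
a_j(x,y)=y_j-\|x\|_X,\qquad b_j(x,y)=x_j-\|y\|_Y.
\]
Fix $(x,y)\in V$ and put $\alpha=\|y\|_\infty-\|x\|_X$ and $\beta=\|x\|_\infty-\|y\|_Y$. If $\alpha>0$, then some $a_j$ is positive at $(x,y)$ or at $-(x,y)$. At that point $b_j\geq0$, so $\beta\geq0$. In the same way, $\beta>0$ implies $\alpha\geq0$. Hence $\alpha$ and $\beta$ are both non-negative or both non-positive. In these two cases we obtain, respectively,
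\begin{gather*}
\|y\|_Y\leq\|x\|_\infty\leq\|x\|_X\leq\|y\|_\infty\leq d\|y\|_Y,\\
\|y\|_Y\leq\|y\|_\infty\leq\|x\|_X\leq d\|x\|_\infty\leq d\|y\|_Y.
\end{gather*}
So $\|y\|_Y\leq\|x\|_X\leq d\|y\|_Y$ throughout $V$. Both projections of $V$ onto $\R^2$ are therefore injective, and $V$ is the graph of an isomorphism $T\colon X\to Y$ with $\|T\|\leq1$ and $\|T^{-1}\|\leq d$. This proves \eqref{eq:planar}.

Now let $n\geq3$. By duality it suffices to give a counterexample with $\ell_\infty^n$ in place of $\ell_1^n$. For $\varepsilon\in(0,1)$ define norms on $\R^n$ by
\begin{align*}
\|x\|_X&=\max\Big\{\|x\|_\infty,\ |x_3|+\frac\varepsilon2|x_1-x_2|\Big\},\\
\|x\|_Y&=\max\Big\{\|x\|_\infty,\ \max_{i,j,k\text{ distinct}}\big((1-\varepsilon)|x_i|+\varepsilon|x_j|+\varepsilon|x_k|\big)\Big\}.
\end{align*}
Both lie between $\|\cdot\|_\infty$ and $(1+\varepsilon)\|\cdot\|_\infty$. Let $T=T_\varepsilon\colon X\to Y$ satisfy $\|T^{-1}\|=1$ and $\|T\|=\dbm(X,Y)\leq(1+\varepsilon)^2$. Along a sequence $\varepsilon\to0$, the operators $T$ converge to an isometry of $\ell_\infty^n$, that is, to a signed permutation. Signed permutations are isometries of $Y$, so we may assume that the limit is the identity.

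Let $p^\pm=e^3\pm\frac9{10}(e^1+e^2)$ and $q^\pm=e^3\pm\frac9{10}e^1$. Then $\|p^\pm\|_X=1$ and $\|q^\pm\|_X=1+\frac9{20}\varepsilon$. Since $T$ tends to the identity, for small $\varepsilon$ in the sequence we have
\[
\|T\|\geq\|Tp^\pm\|_Y\geq(Tp^\pm)_3+\tfrac45\varepsilon+o(\varepsilon),\qquad
(Tq^\pm)_3=\|Tq^\pm\|_Y\geq1+\tfrac9{20}\varepsilon.
\]
Averaging over the two signs and using $p^++p^-=q^++q^-$ gives $\dbm(X,Y)\geq1+\frac54\varepsilon+o(\varepsilon)$. This exceeds $1+\varepsilon$ when $\varepsilon$ is small, whereas both spaces are within distance $1+\varepsilon$ of $\ell_\infty^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embedding}]
By \cite[Theorem~1.7]{gk}, if $2$-dimensional spaces $X,Y$ satisfy \eqref{eq:planar}, then $\dbm(X\oplus_1\ell_1^m,Y\oplus_1\ell_1^m)=\dbm(X,Y)$ for every $m\geq1$. The first assertion therefore follows from Theorem~\ref{thm:planar}.

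For the second, we interchange summands as in the discussion preceding \cite[Open Question~4.2]{gk}. Let $m\geq n\geq3$, and let $X,Y$ be $n$-dimensional spaces with
\[
d:=\max\{\dbm(X,\ell_1^n),\dbm(Y,\ell_1^n)\}<\dbm(X,Y).
\]
Take isomorphisms $X\to\ell_1^n$ and $\ell_1^n\to Y$ of norm at most $1$ whose inverses have norm at most $d$. Their direct sum with the identity of $\ell_1^{m-n}$ shows that $\dbm(X\oplus_1\ell_1^m,Y\oplus_1\ell_1^m)\leq d<\dbm(X,Y)$.
\end{proof}

The thresholds in Theorems~\ref{thm:l1} and~\ref{thm:simplex} and the dimension in Theorem~\ref{thm:planar} are optimal. We make no such claim for the constant $\frac32$ in Theorem~\ref{thm:cones}. In the plane, Theorems~\ref{thm:simplex} and~\ref{thm:cones} cover the cases in which one base is a triangle or both bases are symmetric, but the general case remains undecided.

\begin{quest}
Does $B\mapsto\cone^m(B)$ embed $\BM^2$ isometrically into $\BM^{2+m}$ for every $m\geq1$?
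\end{quest}

\end{document}
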